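\documentclass[leqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\Stab}{\mathcal S_+^{\mathrm{Stab}}}

\title[Wall-chamber decompositions without regularisation]
{Wall-chamber decompositions for generalised Monge-Amp\`ere equations
without regularisation of currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
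Khalid and Sj\"ostr\"om Dyrefelt proved that, when its factor classes are
suitably positive, a generalised Monge-Amp\`ere equation has finitely many
destabilising subvarieties, and that the solvable equations are bounded by a
locally finite set of walls. We give a short proof of their theorem. It needs
neither Demailly's regularisation theorems nor the theory of non-K\"ahler loci.
These are replaced by one integration by parts against a partition of unity,
after which finiteness comes directly from Siu's theorem. A single polynomial
division then gives both the factorisation and the uniformity in families.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $X$ be a connected compact K\"ahler manifold of dimension $n$, with
K\"ahler cone $\K$. Take $\alpha,\beta\in\K$ and a K\"ahler form $\theta\in\beta$,
and put
\[
\mathbf\Theta=\sum_{k=1}^{n-1}c_k\theta^k+f\theta^n .
\]
Here $c_k\geq0$ are constants and $f\geq0$ is a smooth function, with $f>0$ if all
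the $c_k$ vanish. (For $f\geq 0$, this is what the positivity condition of
\cite{DP} requires.) The \emph{generalised Monge-Amp\`ere (gMA) equation} for a
K\"ahler form $\omega\in\alpha$ is
\begin{equation}\label{eq:gMA}
\kappa\exp(\omega)^{[n,n]}=(\mathbf\Theta\wedge\exp(\omega))^{[n,n]},
\end{equation}
where the constant $\kappa>0$ is found by integrating over $X$. The J-equation and
the inverse Hessian equations are of this form.

Following work of G.~Chen \cite{Chen} and Song \cite{Song} on the J-equation,
Datar-Pingali \cite{DP} and Fang-Ma \cite{FM} showed that \eqref{eq:gMA} is
solvable exactly when
\[
F_V:=\int_V\exp(\alpha)\cdot(\kappa-[\mathbf\Theta])
\]
is positive for all proper subvarieties $V$. Throughout, subvarieties are closed,
irreducible and of positive dimension, and a proper subvariety with $F_V\leq0$ is
called \emph{destabilising}. The criterion consists of infinitely many
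inequalities. Khalid and Sj\"ostr\"om Dyrefelt showed that finitely many of them
suffice, locally uniformly in the equation, first on surfaces \cite{KSD1} and then
in all dimensions under a positivity hypothesis \cite[Theorem 1.1]{KSD}. For the
J-equation that hypothesis has since been removed at semistability, by
Sivaram-Sj\"ostr\"om Dyrefelt \cite{SSD} for curves and divisors and by Liu
\cite{Liu} in general. Their proofs use mass concentration and gluing of local
regularisations.

In this note we return to the theorem of \cite{KSD}, which covers all gMA
equations, semistable or not, and prove it by more elementary means.

\subsection{Statement of main results}

Let $c_n:=\int_Xf\theta^n/\int_X\theta^n$ and $c=(c_1,\dots,c_n)$. The numbers
$\kappa$ and $F_V$ depend only on the \emph{datum}
\[
\sigma=(c,\alpha,\beta)\in\cS:=(\R_{\geq0}^n\setminus\{0\})\times\K\times\K ,
\]
and every point of $\cS$ is the datum of an equation with $f=c_n$ constant.
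Explicitly,
\begin{equation}\label{eq:kappa}
\kappa=\frac{n!}{\int_X\alpha^n}\sum_{k=1}^n\frac{c_k}{(n-k)!}
\int_X\alpha^{n-k}\cdot\beta^k ,
\end{equation}
and if $\dim V=p<n$ then
\begin{equation}\label{eq:Q}
F_V=\int_VQ_p(\alpha,\beta),\qquad
Q_p(x,y):=\frac{\kappa}{p!}x^p-\sum_{k=1}^p\frac{c_k}{(p-k)!}x^{p-k}y^k .
\end{equation}
Modified K\"ahler classes are recalled in Definition \ref{def:cones}.

\begin{theorem}[{\cite[Theorem 1.1]{KSD}}]\label{thm:main}
Consider an equation \eqref{eq:gMA} with datum $\sigma$.
\begin{enumerate}
\item \emph{\textbf{(Factorisability)}} For $1\leq p\leq n-1$ there is a unique
$r_p\geq0$ such that $Q_p=(x-r_py)\tilde Q_p$ and $\tilde Q_p$ has nonnegative
coefficients. The classes $\tau_p:=\alpha-r_p\beta$ are called the factor classes.

\item \emph{\textbf{(Effective testing)}} Let $\cS_+\subseteq\cS$ be the set of
data for which every $\tau_p$ is $(p+1)$-modified K\"ahler, and suppose
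$\sigma\in\cS_+$. There are a neighbourhood $U\subseteq\cS_+$ of $\sigma$, open in
$\cS$, and proper subvarieties $V_1,\dots,V_l$, such that $F_V>0$ on $U$ for every
other proper subvariety $V$. An equation with datum in $U$ is thus solvable if and
only if $F_{V_i}>0$ for $i=1,\dots,l$.

\item \emph{\textbf{(Chamber decomposition)}} Let $\Stab\subseteq\cS_+$ be the set
of data of solvable equations. With $U$ and $V_i$ as in \emph{(2)},
\[
U\cap\partial\Stab=\bigcup_{i=1}^lW_i,\qquad
W_i:=U\cap\overline{\Stab}\cap\{F_{V_i}=0\},
\]
and each equation $F_{V_i}=0$ defines a smooth hypersurface. The same holds if
$\alpha$, or $\beta$, or both are held fixed. In the last case the hypersurfaces
are hyperplanes.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (3) with $\alpha,\beta$ fixed is \cite[Theorem 1.1(3)]{KSD}, and the version
in which they vary corresponds to \cite[Section 6.2]{KSD}. There the normalisation
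$\kappa=1$ is imposed. This changes nothing: rescaling $c$ multiplies $\kappa$ and
all $F_V$ by the same positive constant and leaves the $\tau_p$ unchanged.
\end{remark}

\subsection{Comparison with earlier proofs}

The argument of \cite{KSD} places each destabilising subvariety in the
non-K\"ahler locus of a factor class. It first invokes Boucksom's theorem
\cite[Theorem 3.17]{Bou} that this locus is the singular set of one K\"ahler
current, which rests on Demailly's approximation by currents with analytic
singularities. It then smooths that current by a second regularisation theorem of
Demailly \cite{Dem92}. Uniformity in families requires two further steps, a convex
hull argument and the continuity of the roots $r_p$.

We keep the idea of \cite{KSD} of splitting off a linear factor, and dispense with
these four steps. What is needed about currents is only an inequality between
integrals over $V$ (Lemma \ref{lem:key}). In an integral, $dd^c$ can be moved onto
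a partition of unity, so local potentials never have to be glued. Uniformity comes
from dividing $Q_p$ by $x-sy$ for one fixed $s>r_p$. The remainder is then
positive, and it stays positive when the equation is perturbed. Beyond textbook
facts we use two theorems, on both of which \cite{KSD} also depends: Siu's
analyticity theorem, and the numerical criterion, which serves only to translate
positivity of the $F_V$ into solvability.

The inequality of Lemma \ref{lem:key} is itself a known consequence of
\cite{Dem92}; we have not seen the direct proof elsewhere. The comparison of maxima
over balls in different charts comes from B{\l}ocki-Ko{\l}odziej \cite{BK}, who
use it for gluing, as do \cite{Chen,Liu}. Obstructing subvarieties are also
confined to a fixed Lelong upper level set in \cite{SSD,Liu}.

\section{Positive cones and Lelong numbers}

\subsection{Background on currents}

We write $\nu(T,x)$ for the Lelong number of a current $T$ at $x$. The following
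facts can be found in \cite[Chapters I and III]{Dem}.

Integration over a subvariety $V$ is a closed positive current. In particular,
Stokes' formula holds on $V$. If $u\not\equiv-\infty$ is plurisubharmonic (psh) on
a domain in $\mathbb C^n$, then
\[
u_r(x):=\max_{|y-x|\leq r}u(y)
\]
is psh and locally bounded in $x$. It is increasing and convex in $\log r$, and
its slope at $-\infty$ is $\nu(dd^cu,x)$. Hence, for every $A>1$,
\begin{equation}\label{eq:slope}
u_{Ar}(x)-u_{r/A}(x)\ \searrow\ 2\log A\cdot\nu(dd^cu,x)
\qquad\text{as }r\searrow0 .
\end{equation}

\begin{theorem}[Siu \cite{Siu}]\label{thm:Siu}
If $T$ is a closed positive $(1,1)$-current on $X$ and $\delta>0$, then
$\{x:\nu(T,x)\geq\delta\}$ is a closed analytic subset of $X$.
\end{theorem}

Given a pseudoeffective class $\tau$ and $\varepsilon>0$, let
$T_\varepsilon\in\tau$ be a current with minimal singularities among the closed
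currents in $\tau$ that are $\geq-\varepsilon\theta$. The \emph{minimal
multiplicity} $\nu(\tau,x):=\sup_{\varepsilon>0}\nu(T_\varepsilon,x)$ does not
depend on $\theta$ \cite{Bou}.

\begin{definition}[\cite{Wu,KSD}]\label{def:cones}
The cone $\M_q\N$ consists of the pseudoeffective classes $\tau$ with
$\inf_{x\in Z}\nu(\tau,x)=0$ for every subvariety $Z\subseteq X$ of dimension at
least $q$. Its interior is denoted $\M_q\K$, and classes in $\M_q\K$ are called
\emph{$q$-modified K\"ahler}.
\end{definition}

Adding a K\"ahler form to a current does not change its Lelong numbers, so
$\M_q\N+\K\subseteq\M_q\N$. The left side is open, and hence lies in $\M_q\K$.

\subsection{An intersection inequality}

\begin{lemma}\label{lem:key}
There is a constant $C>0$, depending only on $(X,\theta)$, with the following
property. If $T$ is a closed positive $(1,1)$-current, $V$ is a subvariety of
dimension $p$, and $\rho$ is a product of $p-1$ K\"ahler forms, then
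\[
\int_V[T]\cdot[\rho]\ \geq\ -C\int_V\nu(T,x)\,\theta\wedge\rho .
\]
\end{lemma}

\begin{proof}
Fix a smooth partition of unity $\chi_1,\dots,\chi_m$, where $\chi_j$ has compact
support $K_j$ in a coordinate ball $U_j$. Choose $M$ with
$-M\theta\leq dd^c\chi_j\leq M\theta$ for all $j$. Choose $A>1$ so that, for all
small $r$ and all $x\in K_j$, the closed geodesic ball $B(x,r)$ lies between the
closed coordinate balls about $x$ of radii $r/A$ and $Ar$.

Write $T=\eta+dd^c\varphi$ with $\eta$ smooth, and $\eta=dd^cg_j$ on $U_j$, so that
$u_j:=g_j+\varphi$ is psh. Let $u_{j,r}$ be its maximum over coordinate balls of
radius $r$, and define the global upper semicontinuous function
$\varphi_r(x):=\max_{B(x,r)}\varphi$. For $x\in K_j$, both $u_{j,r}(x)$ and
$\max_{B(x,r)}u_j$ lie between $u_{j,r/A}(x)$ and $u_{j,Ar}(x)$. Since $g_j$ is
smooth, $\max_{B(x,r)}u_j=g_j(x)+\varphi_r(x)+O(r)$. Thus $\varphi_r$ is bounded,
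and
\begin{equation}\label{eq:compare}
|g_j+\varphi_r-u_{j,r}|\leq u_{j,Ar}-u_{j,r/A}+O(r)
\qquad\text{uniformly on }K_j .
\end{equation}

Consider the signed measures $\mu_j:=dd^c\chi_j\wedge\rho$ on $V$. Each is
supported in $K_j$ and satisfies $|\mu_j|\leq M\,\theta\wedge\rho$. By Stokes'
formula, $\int h\,d\mu_j=\int_V\chi_j\,dd^ch\wedge\rho$ for $h$ smooth near $K_j$.
It follows that
\[
\sum_j\int g_j\,d\mu_j=\int_V\eta\wedge\rho,\qquad
\int u_{j,r}\,d\mu_j\geq0,\qquad
\sum_j\int\varphi_r\,d\mu_j=0 .
\]
For the second relation, write the bounded psh function $u_{j,r}$ near $K_j$ as
the decreasing limit of its convolutions. The third holds because
$\sum_j\mu_j=dd^c1\wedge\rho=0$. Combining the three with \eqref{eq:compare},
\begin{align*}
\int_V\eta\wedge\rho
&\geq\sum_j\int(g_j+\varphi_r-u_{j,r})\,d\mu_j\\
&\geq-M\sum_j\int_{V\cap K_j}(u_{j,Ar}-u_{j,r/A})\,\theta\wedge\rho-O(r).
\end{align*}
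Let $r\searrow0$. By \eqref{eq:slope} the integrands, which are bounded, decrease
to $2\log A\cdot\nu(T,x)$. This gives the claim with $C=2mM\log A$.
\end{proof}

\begin{proposition}\label{prop:finite}
Let $\tau\in\M_{p+1}\K$. For small $\varepsilon>0$, the open neighbourhood
$N:=\tau-\varepsilon\beta+\K$ of $\tau$ lies in $\M_{p+1}\K$, and there is a finite
set $\D$ of $p$-dimensional subvarieties such that
\[
\int_V\tau'\cdot[\rho]\geq0
\]
for all $\tau'\in N$, all $p$-dimensional subvarieties $V\notin\D$, and all
products $\rho$ of $p-1$ K\"ahler forms.
\end{proposition}

\begin{proof}
Take $\varepsilon$ with $\tau-3\varepsilon\beta\in\M_{p+1}\N$. Then
$N\subseteq\M_{p+1}\N+\K\subseteq\M_{p+1}\K$. Let
$T_\varepsilon\geq-\varepsilon\theta$ be the current with minimal singularities in
$\tau-3\varepsilon\beta$. The positive current
$T:=T_\varepsilon+\varepsilon\theta$ lies in $\tau-2\varepsilon\beta$, and
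$\inf_Z\nu(T,\cdot)=0$ whenever $\dim Z>p$. By Theorem \ref{thm:Siu}, the set
\[
E:=\{x:\nu(T,x)\geq\varepsilon/C\}
\]
is therefore analytic of dimension at most $p$. Let $\D$ be the finite set of its
$p$-dimensional irreducible components. If $\dim V=p$ and $V\notin\D$, then
$V\cap E$ is a proper analytic subset of $V$, so it has measure zero. Lemma
\ref{lem:key} gives
\[
\int_V(\tau-2\varepsilon\beta)\cdot[\rho]\geq-\varepsilon\int_V\beta\cdot[\rho].
\]
This is the required inequality for the class $\tau-\varepsilon\beta$, and adding
a K\"ahler class preserves it.
\end{proof}

\section{Destabilising subvarieties for gMA equations}

We use the numerical criterion in the following form. It is due to Datar-Pingali
for projective $X$ and to Fang-Ma in general, and is Yau's theorem when
$c_1=\dots=c_{n-1}=0$.

\begin{theorem}[\cite{DP,FM,Yau}]\label{thm:criterion}
For $\mathbf\Theta$ as in the introduction, \eqref{eq:gMA} has a smooth K\"ahler
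solution $\omega\in\alpha$ if and only if $F_V>0$ for every proper subvariety $V$
of $X$.
\end{theorem}

\subsection{Factorisability}

For $s>0$ put
\[
q_p(s):=\frac{\kappa}{p!}-\sum_{k=1}^p\frac{c_k}{(p-k)!\,s^k}.
\]
Then \eqref{eq:Q} can be rewritten as
\[
Q_p(x,y)=q_p(s)\,x^p+\sum_{k=1}^p\frac{c_k}{(p-k)!\,s^k}\,
x^{p-k}\bigl(x^k-(sy)^k\bigr).
\]
Since $x^k-(sy)^k=(x-sy)\sum_{i=0}^{k-1}x^{k-1-i}(sy)^i$, we obtain
\begin{equation}\label{eq:division}
Q_p(x,y)=q_p(s)\,x^p+(x-sy)\,R_{p,s}(x,y),
\end{equation}
where $R_{p,s}$ is homogeneous of degree $p-1$ with nonnegative coefficients.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
If $c_1=\dots=c_p=0$, then $Q_p=\kappa x^p/p!$ and we take $r_p=0$. Otherwise
$q_p$ increases strictly from $-\infty$ to $\kappa/p!>0$ on $(0,\infty)$. Let $r_p$
be its zero and put $s=r_p$ in \eqref{eq:division}. For uniqueness, note that in
any such factorisation $r_p$ is the largest real root of $Q_p(x,1)$.
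\end{proof}

In both cases, for $s>0$ we have
\begin{equation}\label{eq:sign}
q_p(s)>0\iff s>r_p .
\end{equation}

\subsection{Effective testing}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Fix $p$, and let $N_p$ and $\D_p$ be given by Proposition \ref{prop:finite} for the
class $\tau_p=\alpha-r_p\beta$. Choose $s>r_p$ so close to $r_p$ that
$\alpha-s\beta\in N_p$, and keep $s$ fixed. Using primes for the objects attached
to a datum $\sigma'=(c',\alpha',\beta')$, set
\[
U_p:=\{\sigma'\in\cS:\ q_p'(s)>0,\ \ \alpha'-s\beta'\in N_p\}.
\]
This set is open, and contains $\sigma$ by \eqref{eq:sign}. Let $\sigma'\in U_p$,
and let $V\notin\D_p$ have dimension $p$. By \eqref{eq:division} and Proposition
\ref{prop:finite},
\[
F_V(\sigma')=q_p'(s)\int_V(\alpha')^p
+\int_V(\alpha'-s\beta')\cdot R'_{p,s}(\alpha',\beta')
\ \geq\ q_p'(s)\int_V(\alpha')^p\ >\ 0 .
\]
Also $r_p'<s$ by \eqref{eq:sign}, so
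$\tau_p'\in N_p+\K\subseteq N_p\subseteq\M_{p+1}\K$. Now take $U:=\bigcap_pU_p$ and
$\{V_1,\dots,V_l\}:=\bigcup_p\D_p$. The statement on solvability follows from
Theorem \ref{thm:criterion}.
\end{proof}

\begin{remark}
Although not needed above, the location of the destabilising subvarieties found in
\cite{KSD} is easily recovered. Suppose $\tau_p$ is big and $V$, of dimension $p$,
is not contained in its non-K\"ahler locus. By definition, some current
$T\in\tau_p$ with $T\geq\delta\theta$ and $\delta>0$ has zero Lelong number at a
point of $V$, hence almost everywhere on $V$ by Theorem \ref{thm:Siu}. Lemma
\ref{lem:key}, applied to $T-\delta\theta$, gives
$F_V=\int_V\tau_p\cdot\tilde Q_p(\alpha,\beta)>0$.
\end{remark}

\section{Wall-chamber decompositions}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
By \eqref{eq:kappa} and \eqref{eq:Q}, each $F_V$ is smooth on
$\R^n\times\K\times\K$ and linear in $c$. If $\dim V=p<n$, then $c_n$ enters $F_V$
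only through $\kappa$, so
\begin{equation}\label{eq:derivative}
\frac{\partial F_V}{\partial c_n}
=\frac{n!}{p!}\,\frac{\int_X\beta^n}{\int_X\alpha^n}\int_V\alpha^p>0 .
\end{equation}
Thus $\{F_V=0\}$ is a smooth hypersurface, and a hyperplane when $\alpha,\beta$ are
fixed.

Put $G:=\min_iF_{V_i}$, with $G=+\infty$ if $l=0$. By part (2),
$U\cap\Stab=U\cap\{G>0\}$. As $G$ is continuous, a point of $U$ with $G\neq0$ is
not on the boundary of $\Stab$. A point of $U$ with $G=0$ is not in $\Stab$, but by
\eqref{eq:derivative} it enters $\Stab$ as soon as $c_n$ is slightly increased, so
it is on the boundary. Therefore $U\cap\overline{\Stab}=U\cap\{G\geq0\}$ and
\[
U\cap\partial\Stab=U\cap\{G=0\}=\bigcup_{i=1}^lW_i .
\]
Only $c_n$ was varied, so the argument applies equally with $\alpha$, or $\beta$,
or both held fixed.
\end{proof}

\end{document}
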